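\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\kk{{\cal K}}
\def\cla{{\cal W}}
\def\nn{{\cal N}}
\def\uu{{\cal U}}
\def\epsilon{\varepsilon}
\def\kappa{\varkappa}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lim}{Lim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Compact perturbations of the identity:\\ the exact threshold for norm attainment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We attach a geometric constant $\kappa(X)\in[1,\infty]$ to each Banach space $X$. If $X$ is separable and has the compact approximation property, or if $X$ is non-reflexive, then the values $\|I+T\|>1$, with $T$ compact and $I+T$ not attaining its norm, fill exactly the open interval $(1,\kappa(X))$. The same is true for every $X$ once operators on its subspaces or quotients are included. Up to isomorphism, the separable spaces with $\kappa(X)<\infty$ are the quotients of subspaces of the product of an $\ell_p$-sum and an $\ell_q$-sum of finite dimensional spaces, $1<p\leq q<\infty$, and they can all be renormed to have $\kappa=1$. This extends a theorem of Shkarin and supplies its converse.
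\end{abstract}

\small\noindent{\bf MSC:} \ 46B20, 46B03, 46B28, 47A10

\noindent{\bf Keywords:} \ Norm attaining operators, compact perturbations, property $(M)$, pseudospectrum\normalsize

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$, and subspaces are closed. We write $B_X$ for the closed unit ball of a Banach space $X$, and $L(X)$ and $\kk(X)$ for the bounded and the compact operators on $X$. The space $X$ has the {\it compact approximation property} (CAP) if $I$ is a limit of compact operators uniformly on compact sets. An operator $A$ {\it attains its norm} if $\|Ax\|=\|A\|$ for some unit vector $x$. Put
$$
\nn(X)=\{\|I+T\|:\ T\in\kk(X),\ I+T\text{ does not attain its norm}\}\cap(1,\infty).
$$

Shkarin \cite{shk} introduced the class $\cla$ of spaces with $\nn(X)=\varnothing$. His main theorem is that, for $1<p<\infty$, all subspaces and quotients of an $\ell_p$-sum of finite dimensional spaces lie in $\cla$. He also found a more general sufficient condition for reflexive spaces, called tameness \cite[Proposition~7.1]{shk}. He asked for a description of the tame spaces and for the classical members of $\cla$, beginning with the case of $L_p[0,1]$.

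Later work has concentrated on compact perturbations of arbitrary operators. Sufficient conditions for norm attainment come from the weak maximizing property \cite{agpt}, and from $M$-ideals and Kalton's property $(M)$; see \cite{hk,gmpz}. In the opposite direction, Ostrovskii showed that every infinite dimensional space has an equivalent norm outside $\cla$; see \cite[Section~3]{jmr}. Perturbations which increase the norm and fail to attain it are constructed on $L_p$-spaces in \cite{jmr,mir}, but the operator perturbed there is not the identity. Our aim is to compute the set $\nn(X)$.

\medskip
{\bf Definition 1.} \ Let $c\geq1$. A Banach space $X$ is {\it $c$-tame} if for every weakly null sequence $\{u_n\}$ in $X$,
\begin{equation}\label{tame}
\limsup_{n\to\infty}\bigl(\|y+u_n\|-c\|x+u_n\|\bigr)\leq0\quad\text{whenever}\quad\|y\|\leq c\|x\|.
\end{equation}
For reflexive $X$, let $\kappa(X)$ be the infimum of such $c$, with $\inf\varnothing=\infty$. For non-reflexive $X$, let $\kappa(X)=\infty$.
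\medskip

For $c=1$, condition (\ref{tame}) is property $(M)$ of \cite{kal}, and it is equivalent to Shkarin's tameness. For general $c$ it is the sequential form of property $M(1,1/c)$ from the theory of ideals of operators; compare \cite{hjo}. Every value in $[1,\infty)$ is taken by $\kappa$ on a renorming of $\ell_2$, as we check in Section~\ref{last}.

\begin{theorem}\label{main}
For every Banach space $X$ we have $\nn(X)\subseteq(1,\kappa(X))$. If $X$ is non-reflexive, or is separable and has the CAP, then
$$
\nn(X)=(1,\kappa(X)).
$$
In these cases, if $\K=\C$, each value in $\nn(X)$ is given by an invertible operator $I+T$. If $X$ is non-reflexive, each value is given by a rank one operator $T$ with $T^2=0$.
\end{theorem}

Thus all members of $\cla$ are reflexive, and a separable space with the CAP is in $\cla$ precisely when it is reflexive and has property $(M)$. If subspaces or quotients are taken into account, as in Shkarin's theorem, no hypothesis is needed.

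\begin{theorem}\label{hered}
For every Banach space $X$,
$$
\bigcup_Y\nn(Y)=(1,\kappa(X)),
$$
whether $Y$ runs over the subspaces of $X$, the quotients of $X$, or the quotients of subspaces of $X$. In particular, any one of these families is contained in $\cla$ if and only if $X$ is reflexive and has property $(M)$.
\end{theorem}

The next theorem identifies the separable spaces concerned. It says that allowing two exponents instead of one turns Shkarin's sufficient condition into an isomorphic characterization.

\begin{theorem}\label{iso}
For a separable Banach space $X$ the following are equivalent:
\begin{itemize}
\item[\rm(\ref{iso}.1)] $X$ has an equivalent norm with $\kappa<\infty$;
\item[\rm(\ref{iso}.2)] $X$ has an equivalent norm in which all quotients of its subspaces belong to $\cla$;
\item[\rm(\ref{iso}.3)] $X$ is isomorphic to a quotient of a subspace of $Z_p\times Z_q$, where $1<p\leq q<\infty$ and $Z_p$, $Z_q$ are an $\ell_p$-sum and an $\ell_q$-sum of sequences of finite dimensional spaces.
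\end{itemize}
If $X$ has the CAP, these conditions hold if and only if $X$ is isomorphic to a member of $\cla$.
\end{theorem}

The closest predecessor of this result is the theorem of Kalton and Werner \cite{kw}, which embeds a separable reflexive space into an $\ell_p$-sum of finite dimensional spaces when $\|x+u_n\|^p=\|x\|^p+\|u_n\|^p+o(1)$ for all $x$ and all weakly null $\{u_n\}$. The renorming in $(\ref{iso}.3)\Rightarrow(\ref{iso}.2)$ is due to Kalton \cite{kal}, who also proved that $L_p[0,1]$ has no equivalent norm with $(M)$ for $p\neq2$. We obtain the following answer to the question about $L_p$.

\begin{corollary}\label{Lp}
Let $1<p<\infty$, $p\neq2$, and let $X$ be isomorphic to $L_p[0,1]$. Then $\nn(X)=(1,\infty)$.
\end{corollary}

The class $\cla$ arose from Shargorodsky's problem, discussed in \cite{shk}, of comparing two versions of the pseudospectrum:
$$
\Sigma_\epsilon(T)=\{z\in\C:\|(T-zI)^{-1}\|\geq\epsilon^{-1}\},\qquad
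\Sigma^0_\epsilon(T)=\bigcup_{\|A\|\leq\epsilon}\sigma(T+A).
$$
The resolvent norm is taken to be infinite on the spectrum $\sigma(T)$. The second set is always contained in the first. For compact operators we can say exactly where they may differ.

\begin{corollary}\label{pseudo}
Let $X$ be a complex Banach space and $\epsilon>0$. Then
$$
\bigcup_{T\in\kk(X)}\bigl(\Sigma_\epsilon(T)\setminus\Sigma^0_\epsilon(T)\bigr)\subseteq\{z:\epsilon<|z|<\kappa(X)\epsilon\},
$$
with equality if $X$ is non-reflexive, or is separable and has the CAP.
\end{corollary}

One would like the equality in Theorem~\ref{main} to hold for all spaces. It does not: without either separability or the CAP it can fail in the strongest possible way.

\begin{theorem}\label{ex}
There are spaces $X_1,X_2\in\cla$, each having $\kappa=\infty$ in every equivalent norm, such that $X_1$ has the approximation property and $X_2$ is separable.
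\end{theorem}

\section{Norm attainment on $c$-tame spaces}

After rescaling $y$, condition (\ref{tame}) reads
\begin{equation}\label{tame2}
\|y+u_n/c\|\leq\|x+u_n\|+o(1)\quad\text{whenever}\quad\|y\|\leq\|x\|.
\end{equation}

\begin{lemma}\label{basic}
Let $X$ be reflexive and $1\leq c<\infty$. Then $X$ is $c$-tame if and only if $c\geq\kappa(X)$. Moreover, $\kappa(X^*)=\kappa(X)$, and $\kappa$ does not increase on passing to subspaces or quotients.
\end{lemma}

\begin{proof}
The set of $c$ satisfying (\ref{tame2}) is closed. If it contains $c$ and $c'>c$, then it contains $c'$, because $\|y+u_n/c'\|\leq\max\{\|y\|,\|y+u_n/c\|\}$ and $\|x\|\leq\|x+u_n\|+o(1)$. This proves the first assertion.

Suppose that $X$ is $c$-tame. Let $f,g\in X^*$ satisfy $\|g\|\leq c\|f\|$, and let $\{h_n\}$ be weakly null in $X^*$. Choose unit vectors $x_n$ with $(g+h_n)(x_n)=\|g+h_n\|$. Since we may argue along subsequences, assume that $x_n=x+u_n$ with $\{u_n\}$ weakly null. Choose $y$ with $\|y\|=c\|x\|$ and $f(y)=c\|f\|\|x\|$. Then
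\begin{align*}
\|g+h_n\|&=\re\bigl(g(x)+h_n(u_n)\bigr)+o(1)\\
&\leq\re(f+h_n)(y+u_n)+o(1)\leq c\|f+h_n\|+o(1).
\end{align*}
So $X^*$ is $c$-tame, and $\kappa(X^*)=\kappa(X)$ by reflexivity. The assertion on subspaces is obvious, and the one on quotients follows by duality.
\end{proof}

If $X$ is reflexive, $T\in\kk(X)$ and $c=\|I+T\|$, then $I+T$ has a weakly convergent maximizing sequence. Hence there are $x\in X$ and a weakly null sequence $\{u_n\}$ with
\begin{equation}\label{max}
\|x+u_n\|=1,\qquad\|w+u_n\|\to c,\qquad\text{where } w=x+Tx.
\end{equation}

\begin{lemma}\label{suff}
$\nn(X)\subseteq(1,\kappa(X))$ for every Banach space $X$.
\end{lemma}

\begin{proof}
Let $T$ be compact, $c=\|I+T\|>1$ and $c\geq\kappa(X)$. Then $X$ is reflexive and $c$-tame. In the notation of (\ref{max}), the convex function $\tau(v)=\limsup\|v+u_n\|$ satisfies $\tau(x)=1$, $\tau(w)=c$, and $\tau(v)\leq c$ for $\|v\|\leq c\|x\|$. In particular $w\neq x$, so $x\neq0$. By convexity, $\tau(w+t(w-x))\geq c+t(c-1)>c$ for $t>0$. Therefore $\|w+t(w-x)\|>c\|x\|$. Letting $t\to0$, we see that $I+T$ attains its norm at $x/\|x\|$.
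\end{proof}

\section{Non-attaining operators with a prescribed norm}

Fix $c>1$ and let $\Omega=B_X\times B_{X^*}$. For $S\in L(X)$ define
$$
\widehat S(v,g)=\frac{\re g(Sv)}{c-\re g(v)}\quad\text{for }(v,g)\in\Omega,\qquad\nu(S)=\sup_\Omega\widehat S.
$$
The map $S\mapsto\widehat S$ is real linear, $|\widehat S|\leq\|S\|/(c-1)$ and $\nu(S)\geq\|S\|/(c+1)$.

\begin{lemma}\label{gauge}
For $t>0$, we have $\nu(S)\leq t$ if and only if $\|I+S/t\|\leq c$. If $\widehat S$ does not attain its supremum on $\Omega$, then $I+S/\nu(S)$ has norm $c$ and does not attain it.
\end{lemma}

\begin{proof}
The inequality $\widehat S(v,g)\leq t$ is equivalent to $\re g(v+Sv/t)\leq c$, and equality in one means equality in the other. This gives the first assertion and, by continuity in $t$, the equality $\|I+S/\nu(S)\|=c$ for $S\neq0$. If this norm is attained at $v$, and $g$ norms the image of $v$, then $\widehat S(v,g)=\nu(S)$.
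\end{proof}

A {\it convex series} of a sequence $\{h_n\}$ is a sum $\sum\lambda_nh_n$ with $\lambda_n\geq0$ and $\sum\lambda_n=1$. We shall use Simons' inequality \cite{sim}: if $\{h_n\}$ is a uniformly bounded sequence of real functions on a set $\Omega$, and all its convex series attain their suprema, then
\begin{equation}\label{simons}
\sup_\Omega\limsup_{n\to\infty}h_n\geq\inf\Bigl\{\sup_\Omega h:\ h\in{\rm conv}\{h_n:n\in\N\}\Bigr\}.
\end{equation}
Arguments of James type were combined with approximation properties to produce non-attaining operators in \cite{djm}. Lemma~\ref{gauge} lets us also prescribe the norm. The next lemma will give invertibility.

\begin{lemma}\label{approx}
Let $X$ be separable and reflexive with the CAP, and let $0<d\leq1$. There are compact contractions $K_n$, converging strongly to $I$, with the following property. If $L$ is a convex series of $\{K_n\}$, $|b|\leq2$ and $|1+tb|\geq d$ for $0\leq t\leq1$, then $I+bL$ is invertible and $\|(I+bL)^{-1}\|\leq6d^{-2}$.
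\end{lemma}

\begin{proof}
By \cite{cj}, a separable reflexive space with the CAP admits compact contractions $P_j\to I$ strongly. By reflexivity, $P_j^*\to I$ in the weak operator topology. Using Mazur's theorem and separability of $X^*$, we pass to convex combinations for which also $P_j^*\to I$ strongly. Then $P_iP_j$ and $P_jP_i$ tend to $P_i$ in norm as $j\to\infty$. Fix an integer $N\geq24d^{-2}$ and pass to a subsequence with
$$
\|P_iP_j-P_{\min(i,j)}\|\leq1/N\quad\text{for }i\neq j.
$$
Let $K_n$ be the average of the $P_j$ with $(n-1)N<j\leq nN$.

A convex series of $\{K_n\}$ has the form $L=\sum\lambda_jP_j$ with $0\leq\lambda_j\leq1/N$ and $\sum\lambda_j=1$. Put $r_j=\sum_{i\geq j}\lambda_i$. For a Lipschitz function $\phi$ on $[0,1]$, let
$$
\Delta_j\phi=\phi(r_j)-\phi(r_{j+1}),\qquad[\phi]=\phi(0)I+\sum_j(\Delta_j\phi)P_j.
$$
The identity $\Delta_j(\phi\psi)=\psi(r_j)\Delta_j\phi+\phi(r_{j+1})\Delta_j\psi$ gives
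$$
[\phi][\psi]-[\phi\psi]=\sum_{i,j}(\Delta_i\phi)(\Delta_j\psi)(P_iP_j-P_{\min(i,j)}).
$$
Take $\psi(t)=1+tb$ and $\phi=1/\psi$, whose Lipschitz constants are at most $2$ and $2d^{-2}$. Then $[\psi]=I+bL$, $\|[\phi]\|\leq3d^{-2}$ and
$$
\|[\phi](I+bL)-I\|\leq4d^{-2}\Bigl(\frac1N+2\sum_j\lambda_j^2\Bigr)\leq\frac12.
$$
Hence $\|v\|\leq6d^{-2}\|(I+bL)v\|$ for all $v$. The Fredholm alternative finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

In view of Lemma~\ref{suff}, it remains to construct the required operator when $1<c<\kappa(X)$.

{\bf Case 1:} $X$ is non-reflexive. Fix a unit vector $y$, let $Q:X\to Y=X/\K y$ be the quotient map, and consider the bounded set
$$
D=\Bigl\{\frac{g(y)Qv}{c-\re g(v)}:(v,g)\in\Omega\Bigr\}\subset Y.
$$
For $f\in Y^*$ put $S_fv=f(Qv)y$. The values of $\widehat{S_f}$ on $\Omega$ are the values of $\re f$ on $D$. Thus $\sup_D\re f\geq\|f\|/(c+1)$, and the closed convex hull of $D$ contains $B_Y/(c+1)$. Since $Y$ is non-reflexive, this hull is not weakly compact. By James' theorem \cite{james}, some $\re f$ does not attain its supremum on the hull, and hence does not attain it on $D$. By Lemma~\ref{gauge}, $T=S_f/\nu(S_f)$ is as required. It has rank one and $T^2=0$, so $I+T$ is invertible.

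{\bf Case 2:} $X$ is reflexive, separable and has the CAP. Since $X$ is not $c$-tame, there are a weakly null sequence $\{u_n\}$ and vectors with $\|y\|\leq c\|x\|$ and $\tau(y)>c\tau(x)$, where $\tau(v)=\limsup\|v+u_n\|$. The function $\tau$ is $1$-Lipschitz, and
\begin{equation}\label{tau}
\tau(x+Sx)\leq\|I+S\|\,\tau(x)\quad\text{for }S\in\kk(X).
\end{equation}
Clearly $x\neq0$, and we may shrink $y$ so that $\|y\|<c\|x\|$. Choose $f\in X^*$ with $f(x)=1$ and $\|f\|=1/\|x\|$. The operator $Rv=f(v)y$ has norm less than $c$. Fix a scalar $a$, $|a|\leq1$, so small that $A=(a-1)I+R$ satisfies
$$
\|I+A\|\leq c,\qquad\tau(x+Ax)=\tau(ax+y)>c\tau(x).
$$
If $\K=\C$, we arrange that neither $a$ nor $a+f(y)$ is real, and put
$$
d=\min_{0\leq r\leq1}\min\{|1+r(a-1)|,\ |1+r(a-1+f(y))|\}>0.
$$
If $\K=\R$, put $d=1$. Choose $t>1$ and $\delta>0$ with
$$
\tau(x+Ax/t)>c\tau(x)+2\delta,\qquad12\delta\|f\|<d^3.
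$$
Take $\{K_n\}$ from Lemma~\ref{approx}, and discard finitely many terms so that $\|K_nx-x\|\leq\delta$ and $\|K_ny-y\|\leq\delta$ for all $n$.

Let $S_n=(a-1)K_n+R$. Each convex series $S$ of $\{S_n\}$ is compact and satisfies $\|Sx-Ax\|\leq2\delta$. By (\ref{tau}), $\|I+S/t\|>c$, that is, $\nu(S)>t$. On the other hand, $\widehat{S_n}$ converges pointwise to $\widehat A\leq1$. So (\ref{simons}) fails for $h_n=\widehat{S_n}$. Consequently there is a convex series $L$ of $\{K_n\}$ such that, for $S=(a-1)L+R$, the function $\widehat S$ does not attain its supremum. Put $s=1/\nu(S)\in(0,1)$ and $T=sS$. By Lemma~\ref{gauge}, $I+T$ has norm $c$ and does not attain it.

Finally, let $\K=\C$, $b=s(a-1)$ and $G=I+bL$. We have $\|G^{-1}\|\leq6d^{-2}$ and $\|(1+b)y-Gy\|\leq2\delta$. Therefore
$$
|(1+b)(1+sf(G^{-1}y))|\geq|1+b+sf(y)|-12\delta d^{-2}\|f\|>0.
$$
Thus $1+sf(G^{-1}y)\neq0$, and $I+T=G(I+sG^{-1}R)$ is invertible.\qed

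\subsection{Proof of Theorem~\ref{hered}}

For non-reflexive $X$ it suffices to take $Y=X$. Let $X$ be reflexive. Lemmas~\ref{basic} and~\ref{suff} show that each of the three unions is contained in $(1,\kappa(X))$.

If $1<c<\kappa(X)$, choose $\|y\|\leq c\|x\|$ and a weakly null sequence with $\lim(\|y+u_n\|-c\|x+u_n\|)>0$. Then $\liminf\|u_n\|>0$, so after passing to a subsequence $\{u_n\}$ is basic. The closed span $Y$ of $x$, $y$ and the $u_n$ has a basis and is not $c$-tame. By Theorem~\ref{main}, $c\in\nn(Y)$.

The same argument gives a subspace $W$ of $X^*$ with a basis and with $\kappa(W)>c$. Then $W^*$ is a quotient of $X$ with a basis and $\kappa(W^*)>c$. Hence $c\in\nn(W^*)$.\qed

\subsection{Proof of Corollary~\ref{pseudo}}

By \cite[Proposition~1.2]{shk}, for compact $T$, a point $z$ lies in $\Sigma_\epsilon(T)\setminus\Sigma_\epsilon^0(T)$ exactly when $|z|>\epsilon$ and $(T-zI)^{-1}$ has norm $\epsilon^{-1}$ without attaining it. For fixed $z\neq0$, the operators $-z(T-zI)^{-1}=(I-T/z)^{-1}$ run over all invertible elements of $I+\kk(X)$. It remains to apply Theorem~\ref{main} to the value $|z|/\epsilon$.\qed

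\section{Sums with two exponents}

In the next two lemmas $X\neq\{0\}$ is separable, reflexive and $c$-tame. The unit ball of such a space has a strongly exposed point, and its norm has a point of Fr\'echet differentiability; see \cite[Chapter~I]{dgz}. Fix a strongly exposed point $e$ of $B_X$ and put
$$
M(v)=\max_{|\theta|=1}\|\theta e+v\|-1.
$$
This function is convex, $1$-Lipschitz and invariant under unimodular scalars. It satisfies $\max\{0,\|v\|-1\}\leq M(v)\leq\|v\|$.

\begin{lemma}\label{step}
If $x\in X$ and $\{u_k\}$ is weakly null, then
$$
\min\{1,\|x\|+M(u_k/c)\}-o(1)\leq\|x+u_k\|\leq\max\{1,\|x\|\}+M(cu_k)+o(1).
$$
\end{lemma}

\begin{proof}
The lower estimate is clear if $x=0$ or $\|x\|\geq1$. If $0<r=\|x\|<1$, then (\ref{tame2}) and compactness of the set of unimodular scalars give
$$
\|x+u_k\|+o(1)\geq\max_{|\theta|=1}\|r\theta e+u_k/c\|=r+rM(u_k/(rc))\geq r+M(u_k/c).
$$
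For the upper estimate take $r=\max\{1,\|x\|\}$. Then $\|x+u_k\|\leq\|re+cu_k\|+o(1)$, while $\|re+cu_k\|\leq r+rM(cu_k/r)\leq r+M(cu_k)$.
\end{proof}

Fix a free ultrafilter $\uu$ on $\N$. The {\it profile} of a weakly null sequence $\{u_k\}$ is the function $\Phi(t)=\lim_{k,\uu}M(tu_k)$, $t\geq0$. Let $\{u^1_k\},\dots,\{u^n_k\}$ be weakly null with profiles $\Phi_1,\dots,\Phi_n$. Write $b=u^1_{k_1}+\dots+u^n_{k_n}$ and $\Lim=\lim_{k_1,\uu}\cdots\lim_{k_n,\uu}$. Applying Lemma~\ref{step} $n$ times, we get
\begin{equation}\label{iter}
\min\Bigl\{1,\|x\|+\sum_{i=1}^n\Phi_i(t/c)\Bigr\}\leq\Lim\|x+tb\|\leq\max\{1,\|x\|\}+\sum_{i=1}^n\Phi_i(ct).
\end{equation}

\begin{lemma}\label{index}
There are $1<p\leq q<\infty$ and $C>0$ such that each profile with $\Phi(1)\leq1$ satisfies
$$
\Phi(t)\leq C\chi(t)\Phi(1)\quad\text{for }t\geq0,\qquad\text{where }\chi(t)=\max\{t^p,t^q\}.
$$
\end{lemma}

\begin{proof}
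We use (\ref{iter}) with $n$ copies of one sequence, whose profile $\Phi$ is at first arbitrary. Note that $\Lim h(b)=0$ for every $h\in X^*$. Since $e$ is strongly exposed, there is $\delta\in(0,1)$, independent of $n$ and of the sequence, such that $\Lim\|e+b/c\|\leq1+\delta$ implies $\Lim\|2cb\|\leq1/2$. By the two halves of (\ref{iter}), $n\Phi(1)\leq\delta$ then implies $n\Phi(2)\leq1/2$. Taking $n$ as large as possible, we get $\Phi(2)\leq\Phi(1)/\delta$ whenever $\Phi(1)\leq\delta$. If $\Phi(1)>\delta$, then $\Phi(2)\leq2(\Phi(1)+1)\leq4\Phi(1)/\delta$. Dilations of profiles are profiles, so $\Phi(2t)\leq4\Phi(t)/\delta$ for all $t$. This proves the estimate for $t\geq1$, with $2^q=4/\delta$.

Next, let the norm have Fr\'echet derivative $\re h$ at a point $z$ with $\|z\|=1/2$. Choose $s\in(0,1/2]$ such that
$$
\|z+v\|\leq1/2+\re h(v)+s/4\quad\text{for }\|v\|\leq3c^2s.
$$
If $n\Phi(1)\leq1$, then $\Lim\|b/c\|\leq2$ by (\ref{iter}), and so $\Lim\|z+csb\|\leq1/2+s/4$. The lower estimate in (\ref{iter}) now gives $n\Phi(s)\leq s/4$. Hence $\Phi(s)\leq s\Phi(1)/2$ whenever $\Phi(1)\leq1$. Iteration proves the estimate for $t\leq1$, with $s^p=s/2$. Here $1<p\leq2<q$.
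\end{proof}

\subsection{Proof of Theorem~\ref{iso}}

By Theorem~\ref{hered}, (\ref{iso}.2) means that $\kappa=1$ for some equivalent norm. So it implies (\ref{iso}.1). The last assertion of the theorem will follow from the equivalences and Theorem~\ref{main}.

$(\ref{iso}.3)\Rightarrow(\ref{iso}.2)$. By Lemma~\ref{basic} it suffices to renorm $Z_p\times Z_q$, which we do as in \cite{kal}. List all the finite dimensional summands in one sequence, and let $r_n\in\{p,q\}$ be the exponent belonging to the $n$th summand. For $x=\{x_n\}$ put
$$
N_0(x)=0,\qquad N_n(x)=\bigl(N_{n-1}(x)^{r_n}+\|x_n\|^{r_n}\bigr)^{1/r_n},\qquad N(x)=\sup_nN_n(x).
$$
At the $n$th step $\max\{1,N_n(x)\}$ increases by at most $\|x_n\|^{r_n}$. Thus $N(x)\leq1+\sum\|x_n\|^{r_n}$. If $N(x)\leq1$, then $\|x_n\|^{r_n}\leq q(N_n(x)-N_{n-1}(x))$, and so $\sum\|x_n\|^{r_n}\leq q$. Hence $N$ is an equivalent norm. If $x,y$ are supported on the first $m$ coordinates and $u$ vanishes there, then $N(y)\leq N(x)$ implies $N(y+u)\leq N(x+u)$. By approximation, $N$ is $1$-tame.

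$(\ref{iso}.1)\Rightarrow(\ref{iso}.3)$. Assume that $X\neq\{0\}$ is reflexive and $c$-tame, and keep the notation of the two lemmas. We use a skipped blocking argument in the spirit of \cite{kw}. Let $\{f_i\}$ be dense in $B_{X^*}$, and put
$$
U_k=\{u\in B_X:|f_i(u)|<1/k\ \text{for }i\leq k\},\qquad B=\tfrac12B_X.
$$
Any sequence with $u_k\in U_k$ is weakly null. Let $R_n=2^{n+2}$ and $C_1=Cc^{2q}$.

We choose inductively integers $k_n\geq n$ and finite sets $G_n\subset B$ for $n\geq1$. Write $F_n$ for the span of $G_1\cup\dots\cup G_n$, with $F_0=\{0\}$. Given $F_{n-1}$, take $k_n$ so large that
\begin{align}
M(ctu)&\leq C_1\chi(t)M(u/c)+2^{-n}&&(u\in U_{k_n},\ 0\leq t\leq R_n),\label{A}\\
\|x+u\|&\leq\max\{1,\|x\|\}+M(cu)+2^{-n}&&(u\in R_nU_{k_n},\ x\in R_nB_{F_{n-1}}).\label{B}
\end{align}
This is possible because $t$ and $x$ range over compact sets, so that failure for all large $k_n$ would contradict Lemma~\ref{index} or Lemma~\ref{step}.

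By the lower estimate in Lemma~\ref{step}, each $g\in B$ has a relatively weakly open neighbourhood in $B$ whose points $x$ satisfy
\begin{equation}\label{Cc}
x-g\in U_{k_n},\qquad M((x-g)/c)\leq\|x\|-\|g\|+2^{-n}.
\end{equation}
Weak compactness gives a finite set $G_n\subset B$ and a map $\pi_n:B\to G_n$ such that (\ref{Cc}) holds for all $x\in B$ with $g=\pi_n(x)$. This completes the induction. Note that $\bigcup G_n$ is weakly dense in $B$.

Put $V_0=G_1$ and $V_n=\{g-\pi_n(g):g\in G_{n+1}\}$ for $n\geq1$. Then $V_n\subset U_{k_n}\cap F_{n+1}$ for $n\geq1$. For $r\in\{p,q\}$ and $n\geq0$, equip $\K^{V_n}$ with the norm
$$
|\alpha_n|_r=\sum_{v\in V_n}|\alpha_{n,v}|\,\mu_{n,v}^{1/r},\qquad\text{where }\mu_{n,v}=M(v/c)+2^{-n},
$$
and let $Z_r$ be the $\ell_r$-sum of these spaces. Let $D=Z_p\cap Z_q$, with the maximum of the two norms. This is a vector-valued analogue of Rosenthal's space $X_p$. It is the diagonal subspace of $Z_p\times Z_q$, and finitely supported vectors are dense in it. We claim that
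$$
Q\alpha=\sum_{n\geq0}\sum_{v\in V_n}\alpha_{n,v}v
$$
extends to a bounded operator from $D$ onto $X$.

Let $\alpha\in B_D$ be finitely supported. For $n\geq1$ put $\beta_n=|\alpha_n|_p^p+|\alpha_n|_q^q+2^{-n}$, so that $\sum\beta_n\leq3$. For $v\in V_n$ define $t_v>0$ by $\chi(t_v)\mu_{n,v}=\beta_n$. Then $t_v\leq R_n$ and
$$
\sum_{v\in V_n}\frac{|\alpha_{n,v}|}{t_v}\leq\beta_n^{-1/p}|\alpha_n|_p+\beta_n^{-1/q}|\alpha_n|_q\leq2.
$$
Hence $y_n=\frac12\sum_v\alpha_{n,v}v$ is an absolutely convex combination of the vectors $t_vv$. By (\ref{A}),
$$
y_n\in R_nU_{k_n}\cap F_{n+1},\qquad M(cy_n)\leq C_1\beta_n+2^{-n}.
$$
The sum $y_{n-2}+y_{n-4}+\cdots$, over positive indices, lies in $R_nB_{F_{n-1}}$. We may therefore apply (\ref{B}) successively to the odd terms, and separately to the even terms. This gives
$$
\Bigl\|\sum_{n\geq1}y_n\Bigr\|\leq2+\sum_{n\geq1}(C_1\beta_n+2^{1-n})\leq4+3C_1.
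$$
The summand with $n=0$ is finite dimensional, so $Q$ is bounded.

Now let $g\in G_m$. Put $g_m=g$, and for $1\leq n<m$ put $g_n=\pi_n(g_{n+1})$ and $v_n=g_{n+1}-g_n$. With $v_0=g_1$, we have $v_n\in V_n$ and $g=\sum_{n<m}v_n$. Summing (\ref{Cc}), we obtain
$$
\sum_{n=0}^{m-1}\mu_{n,v_n}\leq\frac32+\|g\|+2\leq4.
$$
So $g\in Q(4B_D)$. This set is weakly compact, since $D$ is reflexive, and therefore contains $B$. Thus $Q$ is onto.\qed

\subsection{Proof of Corollary~\ref{Lp}}

The space $L_p[0,1]$ has a basis and contains an isomorphic copy of $\ell_p(\ell_2)$. So the corollary follows from Theorem~\ref{main} and the next lemma.

\begin{lemma}\label{matrix}
Let $1\leq r\leq\infty$, $1<s<\infty$ and $r\neq s$. If a Banach space $X$ contains uniformly isomorphic copies of the spaces $\ell_r^n(\ell_s)$, $n\in\N$, then $\kappa(X)=\infty$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $X$ is separable, reflexive and $c$-tame. Let $J:\ell_r^n(\ell_s)\to X$ satisfy $\|z\|\leq\|Jz\|\leq K\|z\|$, with $K$ independent of $n$. Let $\Phi_i$ be the profile of the image of the unit vector basis of the $i$th copy of $\ell_s$. Write $\alpha$ and $\beta$ for the smaller and the larger of $n^{1/r}$ and $n^{1/s}$, and put $t=1/(2K\alpha)$. We use (\ref{iter}) with $x=0$.

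If $r<s$, the lower estimate for $n$ copies of the $i$th sequence gives $\Phi_i(t/c)\leq1/(2n)$ for every $i$. The upper estimate for the $n$ different sequences then gives $tc^{-2}\beta\leq3/2$. If $r>s$, the lower estimate for the different sequences gives $\Phi_i(t/c)\leq1/(2n)$ for some $i$. The upper estimate for $n$ copies of that sequence again gives $tc^{-2}\beta\leq3/2$. In both cases $\beta/\alpha\leq3Kc^2$, which is false for large $n$.
\end{proof}

\section{Members of $\cla$ with no tame renorming}

In this section we prove Theorem~\ref{ex}.

\subsection{A space with the approximation property}

Let $Y_\uu$ be the ultrapower of $Y$ along a free ultrafilter on $\N$. If $Y$ is superreflexive, then $Y_\uu$ is reflexive and its dual is $(Y^*)_\uu$. An ultrapower of an $L_p$-space is an $L_p$-space. For these facts see \cite{hei}.

\begin{proposition}\label{ultra}
If $Y$ is superreflexive, then $Y_\uu\in\cla$.
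\end{proposition}

\begin{proof}
Let $T\in\kk(Y_\uu)$, and take $c,x,w,u_n$ as in (\ref{max}). The range of $T^*$ is separable, so there are functionals $f_1,f_2,\dots$ with $\bigcap\ker f_i\subseteq\ker T$. Passing to a subsequence, we have
$$
\bigl|\|x+u_n\|-1\bigr|<\frac1n,\qquad\bigl|\|w+u_n\|-c\bigr|<\frac1n,\qquad|f_i(u_n)|<\frac1n\quad(i\leq n).
$$
Choose representing sequences for all these vectors and functionals. Let $A_n\in\uu$ be the set of $k\geq n$ for which the displayed inequalities hold in the $k$th coordinate. Put $u(k)=u_n(k)$, where $n$ is the largest index with $k\in A_n$, and $u(k)=0$ if there is no such index. This index tends to infinity along $\uu$. Hence the bounded sequence $\{u(k)\}$ represents a vector $u$ with $\|x+u\|=1$, $\|w+u\|=c$ and $Tu=0$. So $I+T$ attains its norm at $x+u$.
\end{proof}

By Proposition~\ref{ultra} and Lemma~\ref{matrix}, we can take $X_1=(L_3[0,1])_\uu$.

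\subsection{A separable space}

Fix $1<p<2$. By Szankowski's theorem \cite[Theorem~1.g.4]{lt}, $\ell_p$ has a subspace $V$ without the CAP. For each $n$ there is a non-empty compact set $C_n\subset B_V$ with
\begin{equation}\label{nocap}
\max_{v\in C_n}\|v+Sv\|\geq1-1/n\quad\text{for every }S\in\kk(V).
\end{equation}
Indeed, otherwise every compact subset of a ball $rB_V$ would be mapped into $(1-1/n)rB_V$ by some element of $I+\kk(V)$. Composing such maps would give the CAP.

Choose a seminorm $q_n\leq\|\cdot\|$ on $V$ which is a maximum of the moduli of finitely many functionals and satisfies $q_n(v)\geq\|v\|-1/n$ on $C_n$. On $Z=\ell_p(V)$ define
$$
\rho_m(z)=\sum_{n=1}^\infty\bigl(\|z_n\|^p+2^{-m}n^{-1/2}q_n(z_n)\bigr).
$$
The sequence $\{n^{-1/2}\}$ belongs to the dual of $\ell_p$. Hence $\sum n^{-1/2}q_n(z_n)$ is a bounded, weakly sequentially continuous seminorm on $Z$. Since $Z$ is isometric to a subspace of $\ell_p$, it follows that
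\begin{equation}\label{add}
\rho_m(z+\zeta_k)=\rho_m(z)+\|\zeta_k\|^p+o(1)\quad\text{for weakly null }\{\zeta_k\}\subset Z.
\end{equation}

Let $X_2$ be the $\ell_p$-sum of the spaces $\ell_\infty^m(Z)$, $m\in\N$. Denote its natural norm by $|\cdot|$ and its elements by $x=\{x_{mj}\}_{j\leq m}$. The function
$$
\rho(x)=\sum_{m=1}^\infty\max_{j\leq m}\rho_m(x_{mj})
$$
is convex and uniformly continuous on bounded sets, and $|x|^p\leq\rho(x)\leq|x|^p+K|x|$ for a constant $K$. Give $X_2$ the equivalent norm $\|\cdot\|$ with unit ball $\{\rho\leq1\}$; its unit sphere is $\{\rho=1\}$. The space $X_2$ is separable and reflexive. It contains the spaces $\ell_\infty^m(\ell_p)$ uniformly, so by Lemma~\ref{matrix} it has $\kappa=\infty$ in every equivalent norm. It remains to show that $X_2\in\cla$.

Let $A=I+T$, with $T$ compact and $c=\|A\|>1$. Take $x,w,u_k$ as in (\ref{max}). After passing to a subsequence, the limits
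$$
s_{mj}=\lim_k\|(u_k)_{mj}\|^p,\qquad\sigma=\lim_k|u_k|^p-\sum_m\max_js_{mj}\geq0
$$
exist. For $y\in X_2$ and $t>0$ we have
\begin{equation}\label{type}
\lim_k\rho(y+tu_k)=\sum_m\max_{j\leq m}\bigl(\rho_m(y_{mj})+t^ps_{mj}\bigr)+t^p\sigma.
\end{equation}
To see this, apply (\ref{add}) to the terms with $m\leq N$. The sum of the other terms differs from $t^p\sum_{m>N}\max_j\|(u_k)_{mj}\|^p$ by an amount which tends to zero as $N\to\infty$, uniformly in $k$.

The maximum with $m=1$ has only one entry, so we absorb $\sigma$ into $s_{11}$. Let $j(m)$ realize the $m$th maximum for $y=w/c$ and $t=1/c$. Write $s_m=s_{m,j(m)}$, and $y^m=y_{m,j(m)}$ for $y\in X_2$. Then (\ref{max}) gives
\begin{equation}\label{two}
\sum_m\max_{j\leq m}\bigl(\rho_m(x_{mj})+s_{mj}\bigr)=1,\qquad\sum_m\bigl(\rho_m(w^m/c)+c^{-p}s_m\bigr)=1.
\end{equation}
If every $s_m$ is zero, then $\rho(x)\leq1\leq\rho(w/c)$, and $A$ attains its norm at $x$. We assume that $s=s_l>0$ for some $l$ and derive a contradiction.

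Let $\xi_n,\omega_n\in V$ be the coordinates of $x^l,w^l\in Z$. Put $\eta_n=2^{-l}n^{-1/2}$ and $\phi_n(v)=\|v\|^p+\eta_nq_n(v)$. Let $J_n:V\to X_2$ place a vector in the $n$th coordinate of the component $(l,j(l))$. The compression of $A$ to this copy of $V$ is $A_n=I+S_n$ with $S_n$ compact. Moreover $\|S_n\|\to0$, because $\{J_nv_n\}$ is weakly null for every bounded sequence $\{v_n\}$.

Since $\{\eta_n\}\notin\ell_p$, we can restrict $n$ to an infinite set along which
$$
\|\xi_n\|+\|\omega_n\|+1/n=o(\eta_n).
$$
By (\ref{nocap}), choose $v_n\in C_n$ with $\|A_nv_n\|\geq1-1/n$. As $\|S_n\|\to0$, we have $q_n(A_nv_n)\to1$. Define $r_n>0$ by $r_n^p+\eta_nr_n=s$, so that $r_n\to s^{1/p}$. For large $n$ put $t_n=r_n-\|\xi_n\|>0$ and $h_n=t_nJ_nv_n$. Then $\phi_n(\xi_n\pm t_nv_n)\leq s$, and hence
\begin{equation}\label{cost}
\rho_l((x\pm h_n)^l)\leq\rho_l(x^l)+s.
\end{equation}

Take a normalized weakly null sequence $\{\zeta_k\}$ in $Z$. Let $u'_k\in X_2$ have the component $s_m^{1/p}\zeta_k$ at $(m,j(m))$ for each $m\neq l$, and zero components elsewhere. This sequence is weakly null, and (\ref{type}) applies to it with $\sigma=0$. By (\ref{two}) and (\ref{cost}), $\lim_k\rho(x\pm h_n+u'_k)\leq1$. Since $\|A\|=c$ and $Tu'_k\to0$, it follows that $\lim_k\rho((w\pm Ah_n+u'_k)/c)\leq1$. Using (\ref{type}) and the second equality in (\ref{two}), we obtain
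$$
\sum_m\rho_m((w\pm Ah_n)^m/c)\leq\sum_m\rho_m(w^m/c)+c^{-p}s.
$$
Average over the two signs. Each $\rho_m$ is a sum of even convex functions of single coordinates, and any such function $\phi$ satisfies $\frac12(\phi(a+b)+\phi(a-b))\geq\max\{\phi(a),\phi(b)\}$. Use the bound $\phi(b)$ for the $n$th term of $\rho_l$, and the bound $\phi(a)$ for all other terms. After cancellation,
$$
\phi_n(t_nA_nv_n/c)\leq\phi_n(\omega_n/c)+c^{-p}s=c^{-p}s+o(\eta_n).
$$
On the other hand, the choice of $v_n$ gives
\begin{align*}
\phi_n(t_nA_nv_n/c)&\geq c^{-p}r_n^p+c^{-1}\eta_nr_n-o(\eta_n)\\
&=c^{-p}s+(c^{-1}-c^{-p})\eta_nr_n-o(\eta_n).
\end{align*}
These estimates are incompatible, since $c^{-1}>c^{-p}$ and $r_n\to s^{1/p}>0$. Thus $X_2\in\cla$, and Theorem~\ref{ex} is proved.\qed

\section{Concluding remarks}\label{last}

\noindent{\bf 1.} \ For $a\geq0$, let $H_a$ be $\ell_2$ with the norm $\|x\|=\|x\|_2+a|x_1|$. If $\{u_n\}$ is weakly null and $\|u_n\|_2^2\to s$, then
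$$
\|x+u_n\|\to\|x\|+(\|x\|_2^2+s)^{1/2}-\|x\|_2.
$$
By convexity and homogeneity, it is enough to test (\ref{tame2}) on unit vectors $x,y$. Writing $s=d^2+2d\|x\|_2$ with $d\geq0$, the condition becomes $d^2+2d\|x\|_2\leq c^2(d^2+2d\|y\|_2)$. It holds for all $d$ exactly when $\|x\|_2\leq c^2\|y\|_2$. Hence $\kappa(H_a)=\sqrt{1+a}$ and $\nn(H_a)=(1,\sqrt{1+a})$. So every finite threshold occurs.

\medskip
\noindent{\bf 2.} \ A superreflexive space is $1$-complemented in its ultrapower, by the weak limit map. Proposition~\ref{ultra} therefore makes every superreflexive space a $1$-complemented subspace of a member of $\cla$. In particular, $\cla$ is not closed under taking such subspaces. We do not know whether every reflexive space embeds into a member of $\cla$. By Theorem~\ref{main}, no other space does.

\medskip
\noindent{\bf 3.} \ Theorem~\ref{ex} shows that $\kappa$ does not decide membership in $\cla$ for arbitrary spaces, and we have no criterion which does. We also leave open whether the equivalence of the three conditions in Theorem~\ref{iso} extends to non-separable spaces when uncountable sums are allowed.

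\small
\begin{thebibliography}{99}

\bibitem{agpt} R.~M.~Aron, D.~Garc\'{\i}a, D.~Pellegrino and E.~V.~Teixeira, Reflexivity and nonweakly null maximizing sequences, {\it Proc. Amer. Math. Soc.} {\bf148} (2020); arXiv:1906.02162.

\bibitem{cj} C.-M.~Cho and W.~B.~Johnson, A characterization of subspaces $X$ of $\ell_p$ for which $K(X)$ is an $M$-ideal in $L(X)$, {\it Proc. Amer. Math. Soc.} {\bf93} (1985), 466--470.

\bibitem{djm} S.~Dantas, M.~Jung and G.~Mart\'{\i}nez-Cervantes, On the existence of non-norm-attaining operators, arXiv:2102.06452.

\bibitem{dgz} R.~Deville, G.~Godefroy and V.~Zizler, {\it Smoothness and renormings in Banach spaces}, Longman, 1993.

\bibitem{gmpz} D.~Garc\'{\i}a, M.~Maestre, D.~Pinasco and I.~Zalduendo, The weak maximizing property, compact perturbations and duality, arXiv:2609.23198.

\bibitem{hjo} R.~Haller, M.~Johanson and E.~Oja, $M(r,s)$-ideals of compact operators, {\it Czechoslovak Math. J.} {\bf62} (2012), 673--693.

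\bibitem{hk} M.~Han and S.~K.~Kim, M-ideals of compact operators and norm attaining operators, arXiv:2402.12070.

\bibitem{hei} S.~Heinrich, Ultraproducts in Banach space theory, {\it J. Reine Angew. Math.} {\bf313} (1980), 72--104.

\bibitem{james} R.~C.~James, Weakly compact sets, {\it Trans. Amer. Math. Soc.} {\bf113} (1964), 129--140.

\bibitem{jmr} M.~Jung, G.~Mart\'{\i}nez-Cervantes and A.~Rueda Zoca, Rank-one perturbations and norm-attaining operators, arXiv:2301.05003.

\bibitem{kal} N.~J.~Kalton, $M$-ideals of compact operators, {\it Illinois J. Math.} {\bf37} (1993), 147--169.

\bibitem{kw} N.~J.~Kalton and D.~Werner, Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces, {\it J. Reine Angew. Math.} {\bf461} (1995), 137--178.

\bibitem{lt} J.~Lindenstrauss and L.~Tzafriri, {\it Classical Banach spaces II}, Springer, 1979.

\bibitem{mir} V.~C.~C.~Miranda, The weak maximizing property for $(L_p([0,1]),L_q([0,1]))$, arXiv:2607.13732.

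\bibitem{shk} S.~Shkarin, Norm attaining operators and pseudospectrum, arXiv:1209.1218.

\bibitem{sim} S.~Simons, A convergence theorem with boundary, {\it Pacific J. Math.} {\bf40} (1972), 703--708.

\end{thebibliography}

\end{document}
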